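\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemme}[theo]{\sc Lemma}
\newtheorem{propo}[theo]{\sc Proposition}
\newtheorem{cor}[theo]{\sc Corollary}
\newtheorem{hyp}[theo]{\sc Assumption}
\newtheorem{defi}[theo]{\sc Definition}
\newtheorem{nb}[theo]{\sc Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\d{\,\mathrm{d}}
\def\e{\mathcal{E}}
\def\X{\mathfrak{X}}
\def\Y{\mathfrak{Y}}
\def\D{\mathscr{D}}
\def\U{\mathbf{U}}
\def\V{\mathbf{V}}
\def\B{\mathbf{B}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\Z{\mathcal{Z}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\hB{\widehat{\mathfrak{B}}}
\def\cc{\mathfrak{a}}
\def\vt{(\V(t,s))_{t\geq s}}
\def\Tt{(\T(t))_{t\geq 0}}

\title[The non-autonomous honesty criterion]{A short proof of the
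non-autonomous honesty criterion in abstract state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arlotti, Lods and Mokhtar-Kharroubi showed that a perturbed substochastic
evolution family is honest exactly when the remainders in its Dyson--Phillips
expansion tend to zero. We give a short proof, based on the fact that these
remainders are the powers of a single Volterra operator applied to the columns
of its own kernel. Two joint measurability assumptions of the original theorem
turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

In his work on Kolmogorov's equations, T.~Kato \cite{kato} constructed a minimal
substochastic semigroup whose generator extends a sum $\mathcal A+\mathcal B$ of
a loss term and a positive gain term. He showed that this generator is the
closure of $\mathcal A+\mathcal B$ exactly when the powers of
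$\mathcal B(\lambda-\mathcal A)^{-1}$ tend strongly to zero. The semigroup is
then called honest: it loses only the mass that the equation prescribes. The
method was carried over to trace class operators by E.~B.~Davies \cite{davies},
developed in $L^1$ spaces in \cite{arloban,mkvo}, and extended to abstract state
spaces in \cite{ALM}; see also \cite{wong}. For time-dependent equations, honesty
was defined and characterized by L.~Arlotti, B.~Lods and M.~Mokhtar-Kharroubi
\cite{ALM2}. The purpose of this paper is to give a simpler proof of their main
theorem.

Let us first fix the setting. An \emph{abstract state space} is a real Banach
space $\e$ ordered by a closed generating cone $\e_+$ on which the norm is
additive. The norm on $\e_+$ then extends to a bounded linear functional, so that
$\|\int g\|=\int\|g\|$ for positive Bochner integrable $g$, and norm-bounded
increasing sequences converge. There is $\gamma>0$ such that every $u\in\e$ is a
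difference of two positive vectors of norm at most $\gamma\|u\|$ (see
\cite[Section~1]{ALM}). A linear map is \emph{substochastic} if it is positive and
does not increase the norm of positive vectors; its norm is then at most
$2\gamma$. The space $\X=L^1(\mathbb R_+,\e)$, ordered pointwise, is again an
abstract state space, and $\mathbf\Psi$ denotes the functional which extends the
norm of $\X_+$. A norm without subscript is that of $\e$, measurable means
strongly measurable, and $\Delta=\{(t,s)\,;\,t\geq s\geq0\}$.

The following hypotheses are in force throughout. They are Assumptions 1.2 and 4.1
of \cite{ALM2}.

\begin{hyp}\label{hypo}
The linear operators $\U(t,s)$, $(t,s)\in\Delta$, and $\B(t)$, $t\geq0$, in $\e$
have the following properties.
\begin{enumerate}[(i)]
\item Each $\U(t,s)$ is substochastic, $\U$ is strongly continuous on $\Delta$,
$\U(s,s)=I$ and $\U(t,r)\U(r,s)=\U(t,s)$ for $t\geq r\geq s$.
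\item $\B(t)$ maps $\D(\B(t))\cap\e_+$ into $\e_+$. Given $u\in\e$ and $s\geq0$,
the function $t\mapsto\B(t)\U(t,s)u$ is defined almost everywhere on $(s,\infty)$
and is measurable. Moreover,
\begin{equation}\label{loss}
\|\U(t,s)u\|+\int_s^t\|\B(\tau)\U(\tau,s)u\|\d\tau\leq\|u\|,
\qquad u\in\e_+,\ (t,s)\in\Delta.
\end{equation}
\item If $(u_k)_k\subset\D(\B(t))\cap\e_+$ increases and converges to $u$, and if
$\sup_k\|\B(t)u_k\|<\infty$, then $u\in\D(\B(t))$ and $\B(t)u_k\to\B(t)u$.
\end{enumerate}
\end{hyp}

The perturbed family is $\V(t,s)=\sum_{n\geq0}\V_n(t,s)$, where
\begin{equation}\label{dyson}
\V_0=\U,\qquad \V_{n+1}(t,s)u=\int_s^t\V_n(t,\tau)\B(\tau)\U(\tau,s)u\d\tau .
\end{equation}
It induces a $C_0$-semigroup in $\X$, and is called \emph{honest} when this
semigroup is honest (Definition \ref{defi:hon}). The result to be proved is
\cite[Theorem 4.19]{ALM2}, restated below as Theorem \ref{main}: \emph{the family
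$\vt$ is honest if and only if}
\begin{equation}\label{crit}
\lim_{n\to\infty}\int_s^t\|\B(\tau)\V_n(\tau,s)u\|\d\tau=0
\qquad\text{for all }u\in\e_+,\ (t,s)\in\Delta.
\end{equation}

The proof in \cite{ALM2} builds a second sequence of iterates, in which $\B$ acts
on the other side. It lifts both sequences to $\X$ and identifies them there
through a Cauchy problem. The remainders in $\X$ are then expressed as integrals,
over the initial time $s$, of those in \eqref{crit}, and a given $s$ is recovered
by test functions and continuity. Along the way, $\B(t)\U(t,s)f$ is assumed to be
jointly measurable in two and in three time variables
\cite[Assumptions 3.1 and 4.10]{ALM2}.

These steps and assumptions can be dispensed with. We regard the whole function
$\beta_su=\B(\cdot)\U(\cdot,s)u$ as one vector of a weighted $L^1$ space, and set
\[
\K f=\int_0^\infty\beta_sf(s)\d s .
\]
Then $\B(\cdot)\V_n(\cdot,s)u=\K^n\beta_su$, so \eqref{crit} says that $\K^n$ tends
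to zero on the vectors $\beta_su$. By Kato's criterion, honesty says that $\K^n$
tends to zero on all vectors. The two statements are equivalent, because $\K f$
is an integral of vectors of the form $\beta_su$.

The operator $\K$ is not new. Up to the weight, it is the operator
$\mathfrak B_\lambda$ of \cite{ALM2}, defined there by a pointwise integral. In
systems theory, $\beta_s$ and $\K$ are known as output and input--output maps
\cite{schnaubelt}, and a related treatment of perturbations by cumulative outputs
is given in \cite{DGT}. The use of evolution semigroups for unbounded
perturbations follows \cite{miya}. From \cite{ALM2} we keep the identity
\eqref{conv} and the idea of exploiting (iii) by truncating a time integral. What
we add is the observation that the iterates, their remainders and the criterion
can all be read off from the powers of $\K$.

Section \ref{sec:2} constructs $\K$ and $\vt$. Section \ref{sec:3} relates $\K$ to
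the semigroup in $\X$, and Section \ref{sec:4} proves the theorem. No result of
\cite{ALM2} is used. From the autonomous theory we take Kato's generation theorem
and one of the equivalences of \cite[Theorem 4.8]{ALM}, on both of which
\cite{ALM2} also relies. Section \ref{sec:5}, which is not needed for the proof,
gives a dishonest example in which $\V$ is not strongly continuous.

\section{Perturbed evolution families and their Volterra operator}\label{sec:2}

We start with the generation result.

\begin{theo}\label{gener}
The operators $\V_n(t,s)$ are well defined by \eqref{dyson}, substochastic, and
strongly continuous on $\Delta$. The series $\V(t,s)=\sum_n\V_n(t,s)$ converges
strongly to a substochastic operator, $\V(s,s)=I$, and $\V(t,r)\V(r,s)=\V(t,s)$
for $t\geq r\geq s$.
\end{theo}

To prove it we introduce the operators used in the rest of the paper. Fix
$\lambda>0$, let
\[
\Y=L^1(\mathbb R_+,e^{-\lambda t}\mathrm dt;\e)\supset\X,
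\]
and let $P_t:\Y\to\X$ be multiplication by $\mathbf 1_{[0,t]}$. Define
$\beta_s:\e\to\X$ and $\cR_t:\Y\to\e$ by
\[
\beta_su=\mathbf 1_{(s,\infty)}\,\B(\cdot)\U(\cdot,s)u,\qquad
\cR_tf=\int_0^t\U(t,s)f(s)\d s .
\]
The operators $\cR_t$ are positive, of norm at most $2\gamma e^{\lambda t}$, and
strongly continuous in $t$ by dominated convergence. By \eqref{loss}, $\beta_s$ is
substochastic, so that $\|\beta_su\|_\Y\leq e^{-\lambda s}\|u\|$ for $u\in\e_+$.
The evolution law of $\U$ gives
\begin{equation}\label{split}
\beta_s=P_r\beta_s+\beta_r\U(r,s),\qquad r\geq s .
\end{equation}
By \eqref{split} and \eqref{loss},
$\|\beta_su-\beta_ru\|_\X\leq(1+2\gamma)\|\U(r,s)u-u\|$ for $u\in\e_+$. Hence
$s\mapsto\beta_s$ is strongly continuous. Consequently, for $f\in\Y$, the function
$s\mapsto\beta_sf(s)$ is Bochner integrable with values in $\Y$, and
\begin{equation}\label{K}
\K f=\int_0^\infty\beta_sf(s)\d s
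\end{equation}
defines a substochastic operator in $\Y$. Since $P_t\beta_s=0$ for $s\geq t$, we
have $P_t\K=P_t\K P_t$, and therefore
\begin{equation}\label{causal}
P_t\K^n\beta_s=0,\qquad s\geq t,\ n\geq0 .
\end{equation}

\begin{propo}\label{iter}
Each $\V_n$ is well defined, positive and strongly continuous on $\Delta$, and
\begin{equation}\label{Vn}
\int_0^t\V_n(t,s)f(s)\d s=\cR_t\K^nf\quad(f\in\Y),\qquad
\V_{n+1}(t,s)=\cR_t\K^n\beta_s .
\end{equation}
Moreover, for $u\in\e_+$ and $(t,s)\in\Delta$,
\begin{equation}\label{mass}
\sum_{k=0}^n\|\V_k(t,s)u\|+\|P_t\K^n\beta_su\|_\X\leq\|u\| .
\end{equation}
\end{propo}

\begin{proof}
For $n=0$ the first formula in \eqref{Vn} is the definition of $\cR_t$. Suppose it
holds for $n$. Taking $f=\beta_su$ gives the second formula, which shows that
$\V_{n+1}$ is positive and strongly continuous on $\Delta$. Applying
$\cR_t\K^n=\cR_tP_t\K^n$ to \eqref{K} and using \eqref{causal} then gives the first
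formula for $n+1$.

For $f\in\Y_+$, put $u=f(s)$ in \eqref{loss} and integrate over $s\in(0,t)$. This
yields
\[
\|\cR_tf\|+\|P_t\K f\|_\X\leq\|P_tf\|_\X .
\]
With $f=\K^n\beta_su$, this carries \eqref{mass} from $n$ to $n+1$. The case $n=0$
is \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gener}]
By Proposition \ref{iter}, only the evolution law remains to be checked. We have
\begin{equation}\label{conv}
\V_n(t,s)=\sum_{k=0}^n\V_k(t,r)\V_{n-k}(r,s),\qquad t\geq r\geq s .
\end{equation}
Indeed, this is true for $n=0$. If it is true for $n$, the part of the integral in
\eqref{dyson} over $(s,r)$ equals $\sum_{k=0}^n\V_k(t,r)\V_{n+1-k}(r,s)u$, and the
part over $(r,t)$ equals $\V_{n+1}(t,r)\U(r,s)u$. Now apply \eqref{conv} to
$u\in\e_+$ and sum over $n$; the terms are positive and may be rearranged.
\end{proof}

\section{The semigroup formulation}\label{sec:3}

For $f\in\X$ and $t\geq0$, set
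\[
[\T_n(t)f](\tau)=\begin{cases}\V_n(\tau,\tau-t)f(\tau-t),&\tau\geq t,\\
0,&\tau<t,\end{cases}
\]
and define $\T(t)$ in the same way from $\V$. By Theorem \ref{gener} and monotone
convergence, these operators are substochastic in $\X$, $\T(t)=\sum_n\T_n(t)$
strongly, and $\T_0$ and $\T$ are semigroups. The map $t\mapsto\T_n(t)f$ is
continuous for $f\in\mathscr C_c((0,\infty),\e)$, hence for all $f\in\X$. As in
\cite{kato}, the estimate
\[
\|\T(t)f-\T_0(t)f\|_\X\leq\|f\|_\X-\|\T_0(t)f\|_\X,\qquad f\in\X_+,
\]
shows that $\T$ is strongly continuous at $0$. Thus $\T_0$ and $\T$ are
$C_0$-semigroups. We denote their generators by $\Z$ and $\G$.

\subsection{Identification of the perturbation}
The map $Jf=e^{-\lambda\,\cdot}f$ is an isometric order isomorphism from $\Y$ onto
$\X$. Let $\cL=J\K J^{-1}$, a substochastic operator in $\X$.

\begin{propo}\label{resolvent}
One has $\D(\Z)\subset\D(\G)$. The operator $\hB=(\G-\Z)|_{\D(\Z)}$ is positive,
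$\langle\mathbf\Psi,(\Z+\hB)h\rangle\leq0$ for $h\in\D(\Z)\cap\X_+$, and
$\hB(\lambda-\Z)^{-1}=\cL$. For $g\in\X$,
\begin{equation}\label{series}
\int_0^\infty e^{-\lambda r}\T_n(r)g\d r=(\lambda-\Z)^{-1}\cL^ng,\qquad
(\lambda-\G)^{-1}g=\sum_{n=0}^\infty(\lambda-\Z)^{-1}\cL^ng .
\end{equation}
\end{propo}

\begin{proof}
Let $f\in\Y$. By Fubini's theorem and \eqref{Vn}, for almost every $t$,
\[
\Big[\int_0^\infty e^{-\lambda r}\T_n(r)Jf\d r\Big](t)
=e^{-\lambda t}\int_0^t\V_n(t,s)f(s)\d s=e^{-\lambda t}\cR_t\K^nf .
\]
By the case $n=0$, the last expression is $[(\lambda-\Z)^{-1}J\K^nf](t)$. This is
the first formula in \eqref{series}. The second follows by monotone convergence
for $g\in\X_+$, and then by linearity. Applied to $g-\cL g$, it gives
\begin{equation}\label{factor}
(\lambda-\G)^{-1}(I-\cL)=(\lambda-\Z)^{-1}.
\end{equation}
Hence $\D(\Z)\subset\D(\G)$ and $(\G-\Z)(\lambda-\Z)^{-1}=\cL$. Finally, for
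$h\in\D(\Z)\cap\X_+$ we have $\hB h=\lim_{t\to0^+}t^{-1}(\T(t)h-\T_0(t)h)\geq0$,
and $\langle\mathbf\Psi,\G h\rangle\leq0$ because $\T$ is substochastic.
\end{proof}

Thus the pair $(\Z,\hB)$, which does not depend on $\lambda$, satisfies the
hypotheses of Kato's theorem \cite[Theorems 2.1 and 2.3]{ALM}. That theorem
provides a minimal substochastic semigroup generated by an extension of $\Z+\hB$.
It is the sum of a Dyson--Phillips series whose $n$th term has Laplace transform
$(\lambda-\Z)^{-1}[\hB(\lambda-\Z)^{-1}]^n$. Since \eqref{series} holds for every
$\lambda>0$, this semigroup is $\T$ and the terms of the series are the $\T_n$.

\subsection{Reminder on honest semigroups}
Let $\cc(h)=-\langle\mathbf\Psi,(\Z+\hB)h\rangle$ for $h\in\D(\Z)$. By
\cite[Proposition 4.5]{ALM}, the functional
\[
\widehat\cc(h)=\lim_{t\to0^+}\frac1t\sum_{n=0}^\infty
\cc\Big(\int_0^t\T_n(r)h\d r\Big)
\]
is well defined on $\D(\G)$. The definition adopted in \cite{ALM2} is the
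following.

\begin{defi}\label{defi:hon}
The trajectory of $f\in\X_+$ is honest if
\[
\|\T(t)f\|_\X=\|f\|_\X-\widehat\cc\Big(\int_0^t\T(r)f\d r\Big)
\qquad\text{for all }t\geq0 .
\]
If this holds for every $f\in\X_+$, both $\Tt$ and $\vt$ are called honest.
\end{defi}

We quote the following result, valid for any semigroup given by Kato's theorem in
an abstract state space.

\begin{theo}[{\cite[Theorem 4.8]{ALM}}]\label{quoted}
The trajectory of $f\in\X_+$ is honest if and only if
$\int_0^t\T(r)f\d r\in\D(\overline{\Z+\hB})$ for every $t>0$.
\end{theo}

Its consequence below is Kato's criterion \cite{kato}; see also
\cite[Section 3]{ALM} and \cite[Section 2]{wong}. We include the short deduction.

\begin{cor}\label{katocrit}
The family $\vt$ is honest if and only if $\|\K^nf\|_\Y\to0$ for all $f\in\Y_+$.
\end{cor}

\begin{proof}
The integrals in Theorem \ref{quoted} belong to $\D(\G)$. They span a core for
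$\G$, since $t^{-1}\int_0^t\T(r)h\d r\to h$ in the graph norm as $t\to0^+$ when
$h\in\D(\G)$. So honesty means that $\D(\Z)$ is a core for $\G$. By
\eqref{factor}, $(\lambda-\G)\D(\Z)=(I-\cL)\X$, so this means that $I-\cL$ has
dense range.

If $\cL^n\to0$ strongly, the range is dense, because it contains $g-\cL^ng$ for all
$g$ and $n$. Conversely, $g\mapsto\lim_n\langle\mathbf\Psi,\cL^ng\rangle$ is a
well-defined bounded functional, as $\cL$ is substochastic, and it vanishes on the
range of $I-\cL$. If this range is dense, the functional is zero, that is,
$\|\cL^ng\|_\X\to0$ for $g\in\X_+$. It remains to recall that $\cL=J\K J^{-1}$.
\end{proof}

\section{Characterization of honest evolution families}\label{sec:4}

\subsection{About the remainders of the Dyson--Phillips expansion}
The next lemma is the only place where Assumption \ref{hypo}\,(iii) is used.

\begin{lemme}\label{BR}
Let $f\in\Y_+$. For almost every $t$, one has $\cR_tf\in\D(\B(t))$ and
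$\B(t)\cR_tf=[\K f](t)$.
\end{lemme}

\begin{proof}
Fix $r\geq0$. Applying \eqref{split} to $f(s)$ and integrating over $s\in(0,r)$, we
get $\K P_rf=P_r\K P_rf+\beta_r\cR_rf$. Hence, for almost every $t>r$,
\begin{equation}\label{trunc}
\U(t,r)\cR_rf\in\D(\B(t))\quad\text{and}\quad
\B(t)\U(t,r)\cR_rf=[\K P_rf](t).
\end{equation}
For $t$ outside one null set, this holds for all dyadic $r<t$. Let $r_k(t)$ be the
largest multiple of $2^{-k}$ less than $t$, and put
\[
u_k(t)=\U(t,r_k(t))\cR_{r_k(t)}f=\int_0^{r_k(t)}\U(t,s)f(s)\d s,\qquad
g_k(t)=\B(t)u_k(t).
\]
The positive vectors $u_k(t)$ increase and converge to $\cR_tf$.

Let $Q=(r,r+2^{-k}]$, where $r$ is a multiple of $2^{-k}$. By \eqref{trunc} and
\eqref{causal}, $\K f-g_k$ coincides on $Q$ with $\int_Q\beta_sf(s)\d s$. Summing
over these intervals and using \eqref{loss}, we obtain
\begin{align*}
\|\K f-g_k\|_\Y&\leq\sum_Q\int_Q\|\mathbf 1_Q\,\beta_sf(s)\|_\Y\d s\\
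&\leq\int_0^\infty e^{-\lambda s}
\Big(\|f(s)\|-\|\U(s+2^{-k},s)f(s)\|\Big)\d s .
\end{align*}
This tends to zero by dominated convergence. Along a subsequence, therefore,
$\B(t)u_k(t)\to[\K f](t)$ for almost every $t$. Assumption \ref{hypo}\,(iii),
applied to this subsequence, gives the result.
\end{proof}

Let $u\in\e_+$, $s\geq0$ and $n\geq0$. Then
\begin{equation}\label{BVn}
\V_n(\tau,s)u\in\D(\B(\tau)),\quad
\B(\tau)\V_n(\tau,s)u=[\K^n\beta_su](\tau)\qquad\text{for a.e. }\tau>s .
\end{equation}
For $n=0$ this is the definition of $\beta_s$. For $n\geq1$ it is Lemma \ref{BR}
with $f=\K^{n-1}\beta_su$, in view of \eqref{Vn}. In particular, the integrals in
\eqref{crit} are well defined.

\subsection{The honesty criterion}

\begin{theo}\label{main}
Under Assumption \ref{hypo}, the family $\vt$ is honest if and only if
\[
\lim_{n\to\infty}\int_s^t\|\B(\tau)\V_n(\tau,s)u\|\d\tau=0
\]
for every $u\in\e_+$ and all $t\geq s\geq0$.
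\end{theo}

\begin{proof}
Fix $u\in\e_+$ and $s\geq0$, and call the integral $m_n(t)$. By \eqref{BVn} and
\eqref{causal}, $m_n(t)=\|P_t\K^n\beta_su\|_\X$. Letting $t\to\infty$ in
\eqref{mass} gives $\|\K^n\beta_su\|_\X\leq\|u\|$. Hence
\begin{equation}\label{sandwich}
e^{-\lambda t}m_n(t)\leq\|\K^n\beta_su\|_\Y\leq m_n(t)+e^{-\lambda t}\|u\|,
\qquad t\geq s .
\end{equation}

If $\vt$ is honest, Corollary \ref{katocrit} with $f=\beta_su$ and the first
inequality in \eqref{sandwich} give $m_n(t)\to0$.

Conversely, assume \eqref{crit}. Letting $n\to\infty$ and then $t\to\infty$ in the
second inequality, we find $\|\K^n\beta_su\|_\Y\to0$ for all $s\geq0$ and
$u\in\e_+$. For $f\in\Y_+$, formula \eqref{K} gives
\[
\|\K^{n+1}f\|_\Y=\int_0^\infty\|\K^n\beta_sf(s)\|_\Y\d s .
\]
The integrand tends to zero almost everywhere and is at most
$e^{-\lambda s}\|f(s)\|$. So $\|\K^nf\|_\Y\to0$, and $\vt$ is honest by Corollary
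\ref{katocrit}.
\end{proof}

\begin{nb}
If \eqref{loss} is an equality, so is \eqref{mass}. Honesty then amounts to
$\|\V(t,s)u\|=\|u\|$ for all $u\in\e_+$ and $(t,s)\in\Delta$, as observed in
\cite{ALM2}.
\end{nb}

\section{Application to a non-autonomous birth equation}\label{sec:5}

In \cite[Theorem 2.1]{ALM2} the sum $\V$ is also stated to be strongly continuous
on $\Delta$. We have neither claimed nor used this, since the definition of honesty
only requires $\T$ to be a $C_0$-semigroup. In fact, left continuity in $t$ can
fail, because mass may escape at a deterministic time.

Let $\e=\ell^1$, with canonical basis $(e_k)_{k\geq0}$. Put $t_k=1-2^{-k}$ and
$q_k=(k+1)2^{k+1}\mathbf 1_{[t_k,t_{k+1})}$, so that $\int q_k=k+1$, and define
\[
\U(t,s)e_k=\exp\Big(-\int_s^tq_k(\tau)\d\tau\Big)e_k,\qquad
\B(t)e_k=q_k(t)e_{k+1}.
\]
Each $\B(t)$ is bounded, and Assumption \ref{hypo} holds with equality in
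\eqref{loss}. From \eqref{dyson},
$\V_1(t_{k+1},t_k)e_k=(1-e^{-(k+1)})e_{k+1}$. By \eqref{conv} and induction,
\[
\V(t_n,0)e_0\geq\V_n(t_n,0)e_0\geq p_ne_n,\qquad
p_n=\prod_{k=1}^n(1-e^{-k}),
\]
and $p=\inf_np_n>0$. So $\V(t_n,0)e_0$ has no limit in $\ell^1$ as $t_n\to1$.
Moreover, $\V_n(\tau,0)e_0\geq p_n\U(\tau,t_n)e_n$ for $\tau\geq t_n$, whence
\[
\int_0^1\|\B(\tau)\V_n(\tau,0)e_0\|\d\tau\geq p_{n+1}\geq p .
\]
By Theorem \ref{main}, this family is not honest.

\begin{thebibliography}{99}

\bibitem{ALM} L.~Arlotti, B.~Lods and M.~Mokhtar-Kharroubi, On perturbed
substochastic semigroups in abstract state spaces, \emph{Z. Anal. Anwend.}
\textbf{30} (2011), 457--495.

\bibitem{ALM2} L.~Arlotti, B.~Lods and M.~Mokhtar-Kharroubi, Non-autonomous honesty
theory in abstract state spaces with applications to linear kinetic equations,
arXiv:1303.7100 (2013).

\bibitem{arloban} J.~Banasiak and L.~Arlotti, \emph{Perturbations of positive
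semigroups with applications}, Springer, London, 2006.

\bibitem{davies} E.~B.~Davies, Quantum dynamical semigroups and the neutron
diffusion equation, \emph{Rep. Math. Phys.} \textbf{11} (1977), 169--188.

\bibitem{DGT} O.~Diekmann, M.~Gyllenberg and H.~R.~Thieme, Perturbing evolutionary
systems by step responses and cumulative outputs, \emph{Differential Integral
Equations} \textbf{8} (1995), 1205--1244.

\bibitem{kato} T.~Kato, On the semi-groups generated by Kolmogoroff's differential
equations, \emph{J. Math. Soc. Japan} \textbf{6} (1954), 1--15.

\bibitem{mkvo} M.~Mokhtar-Kharroubi and J.~Voigt, On honesty of perturbed
substochastic $C_0$-semigroups in $L^1$-spaces, \emph{J. Operator Theory}
\textbf{64} (2010), 131--147.

\bibitem{miya} F.~R\"abiger, A.~Rhandi, R.~Schnaubelt and J.~Voigt, Non-autonomous
Miyadera perturbations, \emph{Differential Integral Equations} \textbf{13} (2000),
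341--368.

\bibitem{schnaubelt} R.~Schnaubelt, Feedbacks for nonautonomous regular linear
systems, \emph{SIAM J. Control Optim.} \textbf{41} (2002), 1141--1165.

\bibitem{wong} C.~P.~Wong, New approaches to honesty theory and applications in
quantum dynamical semigroups, \emph{J. Operator Theory} \textbf{75} (2016),
443--474.

\end{thebibliography}

\end{document}
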